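\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sG}{\mathscr G}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\urho}{\underline{\rho}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[The critical case of Sabot's criterion]{The critical case of Sabot's criterion for $p$-energies on p.c.f. self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

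\begin{abstract}
For $1<p<\infty$ and arbitrary weights, we give a necessary and sufficient condition for the existence of a $p$-energy eigenform on a connected post critically finite (p.c.f.) self-similar set. The condition involves only the preserved relations and the numbers that appear in Sabot's criterion, and it decides every case left open by the existence and non-existence tests of Sabot and of Cao, Gu and Qiu. When there is no eigenform, we estimate how fast the renormalized energies degenerate. In the critical case the speed is polynomial, and the exponents in our upper and lower bounds are optimal for every $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the existence of self-similar $p$-energies, $1<p<\infty$, on a connected p.c.f. self-similar set $K$. Let $\{F_i\}_{i=1}^N$ be the iterated function system, $V_0$ the boundary, $V_1=\bigcup_iF_iV_0$, and $\bm r=(r_1,\dots,r_N)$ a vector of positive weights. A self-similar energy can be built from discrete ones once the renormalization map
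\[\T E(f)=\min\Big\{\sum_{i=1}^Nr_i^{-1}E(u\circ F_i):\ u:V_1\to\mathbb R,\ u|_{V_0}=f\Big\}\]
has an eigenform, that is, a non-degenerate $p$-energy $E$ on $V_0$ with $\T E=\lambda E$. For instance, if $[0,1]$ is cut into two halves of weight $1$, then $|f(1)-f(0)|^p$ is an eigenform and $\lambda=2^{1-p}$. With three or more boundary points an eigenform need not exist.

For $p=2$ the question goes back to Lindstr{\o}m \cite{L} and Kigami \cite{Ki}. The main general tool is the criterion of Sabot \cite{S}. To each equivalence relation $\J$ on $V_0$ that is preserved by the renormalization, it attaches two smaller problems, in which the classes of $\J$ are either disconnected from each other or shorted, and it compares their growth rates $\orho_\J$ and $\urho_{V_0/\J}$. Metz \cite{M} improved the criterion and Peirone \cite{P3} found another proof. See \cite{HMT,P2} for the related problem of choosing the weights.

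For $p\ne2$, Herman, Peirone and Strichartz \cite{HPS} treated fractals of Sierpinski gasket type, and the general theory is due to Cao, Gu and Qiu \cite{CGQ}. Let $\delta(E)$ be the ratio of the smallest to the largest $p$-resistance of $E$. They showed that an eigenform exists if and only if $\inf_n\delta(\T^nE)>0$, which they call condition (\textbf A), and they extended Sabot's criterion to all $p$. An eigenform exists if $\orho_\J<\urho_{V_0/\J}$ for every $\J$, and none exists if $\urho_\J>\urho_{V_0/\J'}$ for some $\J,\J'$, where $\urho_\J\le\orho_\J$ is a lower growth rate. The resulting energies were studied further by Kajino and Shimizu \cite{KS}, and Cao, Jiao and Qiu \cite{CJQ} proved that the normalized iterates of $\T$ converge on nested fractals. As is pointed out in \cite[Section 8]{CGQ}, the two tests leave a gap, even for $p=2$. They say nothing when the rates are equal, and in that case both existence and non-existence occur.

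Our first result, Theorem \ref{thm41}, closes this gap. Put $\alpha=\max_\J\orho_\J$ and $\beta=\min_\J\urho_{V_0/\J}$. Let $\sA$ consist of the minimal relations attaining $\alpha$, and $\sB$ of the maximal relations attaining $\beta$. Then \emph{an eigenform exists if and only if either $\alpha<\beta$, or $\alpha=\beta$ and the following holds: no member of $\sA$ is contained in all members of $\sB$, and no member of $\sB$ contains all members of $\sA$.}

Our second result, Theorem \ref{thm51}, describes what happens otherwise. If $\alpha>\beta$, then $\delta(\T^nE)$ equals $(\beta/\alpha)^n$ up to a polynomial factor. If $\alpha=\beta$ and there is no eigenform, then
\[n^{-h\max\{1,p-1\}}\lesssim\delta(\T^nE)\lesssim n^{-\min\{1,p-1\}},\]
where $h\le\#V_0-2$ is the length of a certain chain of preserved relations. Both exponents are optimal. In particular, (\textbf A) may be weakened to the unboundedness of $n^{\min\{1,p-1\}}\delta(\T^nE)$. When $h=1$ the order of decay is exactly $n^{-1}$ or $n^{-(p-1)}$. When $h\ge2$ we do not determine the exact order for each individual fractal, and an example shows that it need not be a power of $n$. To our knowledge, both theorems are new also for $p=2$.

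The use of preserved relations, and the splitting of a nearly degenerate energy into two parts, come from \cite{S,CGQ}. The invariance of the set on which the ratio of two eigenforms is extremal is a known device in uniqueness proofs for $p=2$; see \cite[Lemma 5.13]{S} and \cite[Proposition 2.2]{P1}. The main new ingredients are a splitting estimate with additive error, valid for both potentials and currents (Proposition \ref{prop23}), and the construction of an additional preserved relation from an eigenform (Proposition \ref{prop45}).

The paper is arranged as follows. Section \ref{sec2} treats energies on a finite set together with their duals. Section \ref{sec3} introduces the renormalization maps and the growth rates. The criterion is proved in Section \ref{sec4}, and the rates of degeneration in Section \ref{sec5}. Section \ref{sec6} contains examples, including those that show optimality.

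Throughout, $q=p/(p-1)$. We denote by $l(V)$ the real functions on a set $V$, by $\Osc(f)$ the oscillation of $f$, and by $\langle\cdot,\cdot\rangle$ the usual pairing. The symbols $\lesssim,\gtrsim,\asymp$ denote inequalities up to positive constants, which do not depend on the number of iterations. Results of \cite{CGQ} are numbered as in its arXiv version.

\section{Discrete $p$-energies and their duals}\label{sec2}
In this section $V$ is a finite set with $\#V\ge2$, and constants depend only on $\#V$ and $p$. The main result is Proposition \ref{prop23}.

As in \cite{CGQ}, $\mathcal M(V)$ consists of the functionals $E$ on $l(V)$ such that $E^{1/p}$ is a seminorm vanishing exactly on the constants, and $E((f\vee0)\wedge1)\le E(f)$. For such $E$ we put
\[R(x,y)^{-1}=\min\{E(f):f(x)=0,\ f(y)=1\},\qquad \delta(E)=\frac{\min_{x\ne y}R(x,y)}{\max_{x\ne y}R(x,y)}.\]
The \emph{trivial} equivalence relations on $V$ are $0$, whose classes are points, and $1$, which has a single class. We regard $l(V/\J)$ as the space of functions that are constant on the classes of $\J$.

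Most arguments will be used twice, once for potentials (the \emph{primal side}) and once for currents (the \emph{dual side}). We use a common notation for the two.
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&\text{primal side}&\text{dual side}\\\hline
\text{space }X&l(V)/\text{constants}&\{f\in l(V):\sum_xf(x)=0\}\\
\text{exponent }s&p&q\\
D_\J(f)&\frac12\sum_{x\J y}|f(x)-f(y)|^p&\sum_{I\in V/\J}|\sum_{x\in I}f(x)|^q\\
X_\J=\ker D_\J&\operatorname{span}\{1_I:I\in V/\J\}&\operatorname{span}\{1_x-1_y:x\J y\}\\
\J\preceq\J'&\J\subset\J'&\J\supset\J'\\
\bot,\ \top&0,\ 1&1,\ 0
\end{array}\]
\emph{A statement in which no side is specified holds on both sides.} We write $D=D_\top$. Note that $\J\preceq\J'$ is equivalent to $X_{\J'}\subset X_\J$, and to $D_\J\lesssim D_{\J'}$.

A \emph{form} is the $s$-th power of a seminorm on $X$. For forms $E,E'$, let $\sup(E|E')$ be the least $t$ with $E\le tE'$, and $\inf(E|E')$ the greatest $t$ with $E\ge tE'$. Put
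\begin{gather*}
M(E)=\sup(E|D),\qquad m(E)=\inf(E|D),\qquad E^\J(f)=\min_{g\in X_\J}E(f+g),\\
a_\J(E)=\inf(E|D_\J),\qquad b_\J(E)=\min\{b\ge0:E\le bD\text{ on }X_\J\},
\end{gather*}
and $\delta_\J(E)=b_\J(E)/a_\J(E)$, which is read as $\infty$ if $a_\J(E)=0$. Clearly $a_\J(E^\J)=a_\J(E)$. Decomposing $X$ into $X_\J$ and a fixed complement, we get
\begin{equation}\label{e21}
E\lesssim M(E)D_\J+b_\J(E)D.
\end{equation}

\begin{definition}
Consider a finite connected multigraph whose vertex set contains $V$, with edge weights $c_e\ge0$. Its primal and dual network forms are
\[f\mapsto\min_{u|_V=f}\sum_ec_e|du(e)|^p,\qquad f\mapsto\min_{\dv\theta=f}\sum_ec_e|\theta(e)|^q.\]
Here $du(e)=u(x)-u(y)$ for $e=(x,y)$, the divergence of a flow $\theta$ is defined by $\langle\dv\theta,u\rangle=\sum_e\theta(e)du(e)$, and in the second formula $f$ is extended by zero. A network form is called positive if all $c_e>0$.
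\end{definition}

The class $\mathcal Q(V)$ of \cite{CGQ} is the closure in $\mathcal M(V)$ of the positive primal network forms. The dual of a non-degenerate primal form $E$ is
\[E^*(j)=\sup\{|\langle j,f\rangle|^q:E(f)\le1\}.\]
Duality reverses the order, and $(tE)^*=t^{1-q}E^*$. By Thomson's principle, it takes the primal network form with weights $c_e>0$ to the dual network form with weights $c_e^{1-q}$.

\begin{lemma}\label{lem22}
(a). For every network form $E$ there are relations $\bot=\J_0\prec\dots\prec\J_k=\top$ and numbers $t_1\ge\dots\ge t_k\ge0$ such that
\begin{equation}\label{e22}
E\asymp\sum_{i=1}^kt_iD_{\J_i}.
\end{equation}
Any such representation satisfies $a_{\J_i}(E)\asymp t_i\asymp b_{\J_{i-1}}(E)$. In particular $M(E)\asymp t_1$ and $m(E)\asymp t_k$.

(b). If $E$ is a positive primal network form, then $\delta(E)\asymp m(E)/M(E)$, and for non-trivial $\J$,
\begin{gather*}
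a_\J(E^*)\asymp b_\J(E)^{1-q},\qquad b_\J(E^*)\asymp a_\J(E)^{1-q},\\
m(E^*)\asymp M(E)^{1-q},\qquad M(E^*)\asymp m(E)^{1-q}.
\end{gather*}
\end{lemma}
\begin{proof}
(a). On the primal side, \cite[Corollary 2.7]{CGQ} gives $E(f)\asymp\sum c_{xy}|f(x)-f(y)|^p$ for some $c_{xy}=c_{yx}\ge0$. For each value $t$ of these coefficients, let $\J(t)$ be generated by the pairs with $c_{xy}\ge t$. Then $tD_{\J(t)}\lesssim E\lesssim\sum_ttD_{\J(t)}$, and we obtain \eqref{e22} by removing repetitions.

For each of the finitely many chains, fix a decomposition $X=Y_1\oplus\dots\oplus Y_k$ with $X_{\J_i}=\bigoplus_{l>i}Y_l$. Then \eqref{e22} reads $E(f)\asymp\sum t_i|f_i|^p$. If $t_k>0$, it follows that $E^*(j)\asymp\sum t_i^{1-q}|j_i|^q\asymp\sum t_i^{1-q}D_{\J_{i-1}}(j)$. This is \eqref{e22} for positive dual network forms. For the others, replace $c_e$ by $c_e+\eta$ and let $\eta\downarrow0$ along a subsequence. The remaining assertions follow by evaluating \eqref{e22} on $X_{\J_{i-1}}$, which is not contained in $X_{\J_i}$.

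(b). By \eqref{e22}, $R(x,y)^{-1}\asymp t_i$ for the least $i$ with $x\J_iy$, so $\delta(E)\asymp t_k/t_1$. The inequality $E\lesssim bD$ on $X_\J$ says that $\{E\le1\}$ contains a ball of $X_\J$ of radius $\asymp b^{-1/p}$. This is equivalent to $E^*\gtrsim b^{1-q}D_\J$. The same holds with the sides exchanged, and for $\J=\bot$.
\end{proof}

\begin{proposition}\label{prop23}
There is $C\ge1$ such that, for every positive network form $E$ and every non-trivial $\J$,
\begin{equation}\label{e23}
E^\J+m(E)\big(C^{-1}D-CD_\J\big)\le E\le E^\J+Cb_\J(E)D.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Lower bound.} Since $E\ge E^\J$, we only need to consider $f$ for which $D_\J(f)/D(f)$ is smaller than a constant of our choice. It suffices to find $g\in X_\J$ with
\begin{equation}\label{e24}
D(g)\gtrsim D(f),\qquad E(f)\ge E(f-g)+E(g).
\end{equation}

On the primal side, two consecutive values $y<y'$ of $f$ satisfy $y'-y\ge\Osc(f)/\#V$. As $D_\J(f)/D(f)$ is small, no class of $\J$ has values on both sides of this gap. Put $\psi(t)=(t\vee y)\wedge y'$ and $g=\psi\circ f\in X_\J$. If $u$ is the minimizing extension of $f$, then $d(\psi\circ u)$ and $d(u-\psi\circ u)$ have the same sign on each edge. So \eqref{e24} follows from the inequality $(a+b)^s\ge a^s+b^s$ for $a,b\ge0$.

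On the dual side, the minimizing flow $\theta$ has no directed cycle. Hence it is a positive combination of directed paths from $\{f>0\}$ to $\{f<0\}$, of total weight $\|f\|_1/2$. Let $t_{xy}$ be the weight of the paths from $x$ to $y$. Regard $(x,y)$ as an arc, possibly a loop, from the class of $x$ to the class of $y$. Then $t$ is a non-negative flow on $V/\J$. It is the sum of a non-negative circulation $t'$ and of simple paths whose total weight is $\frac12\sum_I|\sum_{x\in I}f(x)|$. Each of these paths has fewer than $\#V$ arcs, so $\sum t'_{xy}\ge\|f\|_1/4$ when $D_\J(f)/D(f)$ is small. Let $\theta'$ be obtained from $\theta$ by keeping the fraction $t'_{xy}/t_{xy}$ of every path from $x$ to $y$. Then $g=\dv\theta'$ lies in $X_\J$, and $\|g\|_1=2\sum t'_{xy}\ge\|f\|_1/2$. The flows $\theta'$ and $\theta-\theta'$ have the same sign on each edge, which gives \eqref{e24}.

\emph{Upper bound.} Write $E(f;g)=\frac1s\frac d{dt}E(f+tg)|_{t=0}$, which is linear in $g$. We claim that
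\begin{equation}\label{e25}
|E(f;g)|\lesssim b_\J(E)D(f)^{1-1/s}D(g)^{1/s},\qquad f\in X,\ g\in X_\J.
\end{equation}
Suppose this is known, and let $f'$ minimize $E$ on $f+X_\J$. The lower bound at $f'$ gives $D(f')\lesssim D_\J(f')=D_\J(f)\lesssim D(f)$. Integrating \eqref{e25} along the segment from $f'$ to $f$ then proves the upper bound.

On the primal side it is enough to prove \eqref{e25} for $0<f<1$ and $g=1_I$, $I\in V/\J$. Let $u,v$ be the minimizing extensions of $f,1_I$. The set $\Omega=\{v>u\}$ satisfies $\Omega\cap V=I$, and $du(e)<dv(e)$ on every edge $e$ leaving $\Omega$. Testing the Euler--Lagrange equations with $1_\Omega$, we obtain
\[E(f;1_I)=\sum_{e\text{ leaves }\Omega}c_e|du|^{p-2}du\le\sum_{e\text{ leaves }\Omega}c_e|dv|^{p-2}dv=E(1_I)\lesssim b_\J(E).\]
The same bound for $1-f$ gives \eqref{e25}.

On the dual side it is enough to take $g=1_x-1_y$ with $x\J y$. The minimizing flow $\theta$ for $f$ has a potential $u$ with $du=c_e|\theta|^{q-2}\theta$, and $E(f;g)=u(x)-u(y)=:\sigma$. We may assume $\sigma>0$. For $v=(u\vee u(y))\wedge u(x)$ we have
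\[\sum_ec_e^{1-p}|dv|^p\le\sum_e\theta\,dv=\langle f,v\rangle\le\sigma\|f\|_1.\]
Pair $dv$ with the minimizing flow for $g$. H\"older's inequality gives $\sigma\le E(g)^{1/q}(\sigma\|f\|_1)^{1/p}$, that is, $\sigma\le E(g)\|f\|_1^{q-1}$. This proves \eqref{e25}.
\end{proof}

\section{The renormalization maps and preserved relations}\label{sec3}
Let $K\subset\mathbb R^d$ be a connected p.c.f. self-similar set generated by similitudes $\{F_i\}_{i=1}^N$, with boundary $V_0$; see \cite{Ki}. Fix positive weights $\bm r$. We use the standard notation $W_n=\{1,\dots,N\}^n$, $F_w=F_{w_1}\circ\dots\circ F_{w_n}$, $r_w=r_{w_1}\cdots r_{w_n}$, $V_n=\bigcup_{w\in W_n}F_wV_0$ and $V_*=\bigcup_nV_n$. We apply Section \ref{sec2} with $V=V_0$, and write $\mathcal M=\mathcal M(V_0)$, $\mathcal Q=\mathcal Q(V_0)$. From now on constants may depend on $K$ and $\bm r$.\vspace{0.2cm}

\noindent\textbf{($\sG$-symmetry).} We fix a finite group $\sG$ of homeomorphisms of $K$ preserving $V_0$. We assume that for each $\sigma\in\sG$ there are a permutation $i\mapsto i'$ and elements $\sigma_i\in\sG$ with $\sigma\circ F_i=F_{i'}\circ\sigma_i$ and $r_{i'}=r_i$. The trivial group is always allowed.

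\begin{definition}
On the primal side, put $\kappa_i=r_i^{-1}$, and call $(f;f_1,\dots,f_N)\in X^{N+1}$ admissible if some $u\in l(V_1)$ satisfies $u|_{V_0}=f$ and $u\circ F_i=f_i$ modulo constants. On the dual side, put $\kappa_i=r_i^{q-1}$, and call it admissible if $\sum_i\langle f_i,u\circ F_i\rangle=\langle f,u|_{V_0}\rangle$ for all $u\in l(V_1)$. On both sides define
\[\T E(f)=\min\Big\{\sum_i\kappa_iE(f_i):(f;f_1,\dots,f_N)\text{ is admissible}\Big\}.\]
\end{definition}

The map $\T$ is monotone, homogeneous and superadditive, and it commutes with decreasing limits. It preserves network forms, positive network forms and $\sG$-invariant forms. On the primal side, $\T^nE(f)$ is the minimum of $\sum_{w\in W_n}r_w^{-1}E(u\circ F_w)$ over the extensions $u\in l(V_n)$ of $f$. An \emph{eigenform} is an $E\in\mathcal M$ with $\T E=\lambda E$ for some $\lambda>0$.\vspace{0.2cm}

\noindent(\textbf A). $\inf_n\delta(\T^nE)>0$ for some, equivalently every, $E\in\mathcal M$.\vspace{0.2cm}

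An eigenform obviously satisfies (\textbf A). We quote the following from \cite[Theorem 4.2, Lemma A.2 and Proposition 5.5]{CGQ}.

\begin{theorem}[Cao--Gu--Qiu]\label{thm32}
(a). If (\textbf A) holds, there is a $\sG$-invariant eigenform in $\mathcal Q$.

(b). Let $E\in\mathcal Q$ and $\T E=E$. Every $f\in l(V_0)$ has a unique extension $Hf\in l(V_*)$ such that the functions $f_w=(Hf)\circ F_w|_{V_0}$ satisfy $\sum_{w\in W_n}r_w^{-1}E(f_w)=E(f)$ for all $n$. Moreover $\max_{w\in W_n}\Osc(f_w)\to0$.
\end{theorem}

For a relation $\J$ on $V_0$, let $\J^{(1)}$ be the relation on $V_1$ generated by the pairs $(F_ix,F_iy)$ with $x\J y$, and let $\T\J$ be its restriction to $V_0$. Comparing kernels, we see that on both sides
\begin{equation}\label{e31}
\T D_\J\asymp D_{\T\J}.
\end{equation}
We call $\J$ \emph{preserved} if $\T\J=\J$. The trivial relations are preserved. Let $\sP$ be the set of non-trivial preserved $\sG$-invariant relations.

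Let $\J$ be preserved. If a primal form is a sum of forms on the classes of $\J$, then so is its image under $\T$, because the minimization splits over the classes of $\J^{(1)}$. Next let $\J\ne1$, and let $B$ be a form on $l(V_0/\J)$ vanishing only on constants. Define $\T_{V_0/\J}B$ and $B^*$ by the formulas above, using only functions in $l(V_0/\J)$. The map $B\mapsto B^*$ is a bijection onto the dual forms with kernel $X_\J$, and
\begin{equation}\label{e32}
(\T_{V_0/\J}B)^*=\T(B^*).
\end{equation}
Indeed, $u\mapsto(u\circ F_i)_i$ embeds $l(V_1/\J^{(1)})$, modulo constants, in the space normed by $(\sum r_i^{-1}B(f_i))^{1/p}$. By the Hahn--Banach theorem, the norm of the functional $u\mapsto\langle j,u|_{V_0}\rangle$ is the least norm of an extension $(j_i)_i$. Each extension becomes an admissible tuple after elements of $\ker B^*$ are added to the $j_i$. This proves \eqref{e32}. Taking $\J=0$, we see that the dual orbit $\T^nD$ is uniformly comparable with the dual of the primal orbit $\T^nD$.

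For $\J\in\sP\cup\{\top\}$, Fekete's lemma gives the limits
\[\rho^+(\J)=\lim_{n\to\infty}\big(\sup(\T^nD_\J|D_\J)\big)^{1/n},\qquad\rho^-(\J)=\lim_{n\to\infty}\big(\inf(\T^nD_\J|D_\J)\big)^{1/n}.\]
By iteration, every form $E$ with kernel $X_\J$ satisfies
\begin{equation}\label{e33}
\inf(\T^nE|E)\le\rho^-(\J)^n\le\rho^+(\J)^n\le\sup(\T^nE|E).
\end{equation}
Since $\sup(\T^nD_\J|D_\J)\asymp M(\T^nD_\J)$, the rate $\rho^+$ is non-decreasing with respect to $\preceq$. For $\J\in\sP$, \emph{Sabot's numbers} are
\begin{align*}
\orho_\J&=\rho^+(\J),&\urho_\J&=\rho^-(\J)&&\text{(primal side)},\\
\urho_{V_0/\J}&=\rho^+(\J)^{1-p},&\orho_{V_0/\J}&=\rho^-(\J)^{1-p}&&\text{(dual side)}.
\end{align*}
By \eqref{e32}, the last two are the lower and upper growth rates of $\T_{V_0/\J}$. The following Collatz--Wielandt formulas show that the two numbers in our criterion are those of \cite[Definition 8.2]{CGQ}.

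\begin{lemma}
For $\J\in\sP$,
\[\orho_\J=\inf_E\sup(\T E|E),\qquad\urho_{V_0/\J}=\sup_{B\in\mathcal M(V_0/\J)}\inf(\T_{V_0/\J}B|B),\]
where $E$ runs over the sums $\sum_{I\in V_0/\J}E_I$ with $E_I\in\mathcal M(I)$, and $E_I=0$ if $\#I=1$.
\end{lemma}
\begin{proof}
By \eqref{e33} and scaling, it suffices to assume $\rho^+(\J)<1$ and to find $U$ of the required type ($U=E$ or $U=B^*$) with $\T U\le U$. Choose $n$ with $\T^nD_\J\le D_\J/2$, and put $\Phi E=\T E+\eta D_\J$. For small $\eta>0$ we have $\Phi^nD_\J\le D_\J$ by \eqref{e31}. So $\Phi^k0$ increases to a form $U\asymp D_\J$. By Dini's theorem $U\le(1+o(1))\Phi^k0$, whence $\T U\le U$.

On the primal side, each $\Phi^k0$ is a sum of network forms on the classes. On the dual side it is the dual of a positive network form on $V_0/\J$, since adding $\eta D_\J$ amounts to attaching a pendant edge at each terminal. So $U$ has the required type.
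\end{proof}

\begin{lemma}\label{lem34}
Let $\J\in\sP\cup\{\top\}$ and $E_n=\T^nD_\J$. Let $\sU(\J)$ be the set of non-trivial relations $\cL$ with $\inf_n\delta_\cL(E_n)=0$. Then $E_{n+1}\asymp E_n$ and $\sU(\J)\subset\sP$. Moreover, each $E_n$ has a representation \eqref{e22} with $\J_1,\dots,\J_{k-1}\in\sU(\J)$ and with constants independent of $n$.
\end{lemma}
\begin{proof}
The first assertion follows by applying $\T^n$ to \eqref{e31}. Let $\cL\in\sU(\J)$, and write $a=a_\cL(E_n)$, $b=b_\cL(E_n)$. For $f\in X_\cL$ we have
\[aD_{\T\cL}(f)\lesssim E_{n+1}(f)\lesssim E_n(f)\le bD(f).\]
For $f\in X_{\T\cL}$, fix an admissible tuple with all $f_i\in X_\cL$. Then
\[aD_\cL(f)\le E_n(f)\lesssim E_{n+1}(f)\le b\sum_i\kappa_iD(f_i).\]
Since $b/a$ can be arbitrarily small, $X_\cL=X_{\T\cL}$. In the same way, $aD_{\sigma\cL}\le E_n$ gives $\sigma\cL\preceq\cL$ for all $\sigma\in\sG$. Thus $\cL\in\sP$. Finally, if $0<i<k$ and $\J_i\notin\sU(\J)$ in \eqref{e22}, then $t_i\lesssim t_{i+1}$, and the $i$-th term can be dropped.
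\end{proof}

Along an orbit we always use the representations provided by this lemma.

\section{A necessary and sufficient criterion}\label{sec4}
Define
\[\alpha=\max_{\J\in\sP}\orho_\J,\qquad\beta=\min_{\J\in\sP}\urho_{V_0/\J},\]
with $\alpha=0$ and $\beta=\infty$ if $\sP=\emptyset$. With respect to inclusion, let $\sA$ be the set of minimal elements of $\{\J\in\sP:\orho_\J=\alpha\}$, and $\sB$ the set of maximal elements of $\{\J\in\sP:\urho_{V_0/\J}=\beta\}$.\vspace{0.2cm}

\noindent(\textbf C). For every $\J\in\sA$ there is $\J'\in\sB$ with $\J\not\subset\J'$, and for every $\J'\in\sB$ there is $\J\in\sA$ with $\J\not\subset\J'$.

\begin{theorem}\label{thm41}
Let $1<p<\infty$, let $K$ be a connected p.c.f. self-similar set, and let $\bm r$ be any positive weights. Then $\T$ has an eigenform if and only if either $\alpha<\beta$, or $\alpha=\beta$ and (\textbf C) holds. In this case it has a $\sG$-invariant eigenform in $\mathcal Q$.
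\end{theorem}

\noindent\textbf{Remark 1.} The theorem contains both parts of \cite[Theorem 8.3]{CGQ}. The non-existence hypothesis there implies $\alpha>\beta$ by \eqref{e33}. Suppose instead that $\orho_\J<\urho_{V_0/\J}$ for all $\J\in\sP$, and that $\alpha\ge\beta$. By monotonicity of $\orho_\J$, no member of $\sA$ lies in any member of $\sB$. So (\textbf C) holds, and $\alpha=\beta$ by \eqref{e41} below.\vspace{0.2cm}

\noindent\textbf{Remark 2.} For order-preserving homogeneous maps of a finite-dimensional orthant, Lins \cite{Li} showed that strict inequalities of Sabot's type characterize when the set of positive eigenvectors is non-empty and projectively bounded. Condition (\textbf C) is closer to the classical fact that a non-negative matrix has a positive eigenvector exactly when its basic classes are its final classes.

\subsection{Growth of the orbits}
On either side, call $\J\in\sP\cup\{\top\}$ \emph{primitive} if $\rho^+(\cL)<\rho^+(\J)$ for every $\cL\in\sP$ with $\cL\prec\J$. The members of $\sA$ are primitive on the primal side, and those of $\sB$ on the dual side.

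\begin{proposition}\label{prop42}
Let $\J\in\sP\cup\{\top\}$, $\rho=\rho^+(\J)$ and $E_n=\rho^{-n}\T^nD_\J$.

(a). If $\J$ is primitive, then $E_n\asymp D_\J$. The $\sG$-invariant form $A_\J=\limsup_nE_n$ then satisfies $A_\J\asymp D_\J$ and $\T A_\J\ge\rho A_\J$.

(b). Let $\Pi$ be the set of primitive $\cL\preceq\J$ with $\rho^+(\cL)=\rho$. Then
\[M(E_n)\asymp\max_{k\le n}M(E_k)\asymp\max_{\cL\in\Pi}a_\cL(E_n).\]
\end{proposition}
\begin{proof}
We scale $\bm r$ so that $\rho=1$, and write $M_n=M(E_n)$.\vspace{0.1cm}

\noindent\emph{Claim. For each $\varepsilon\in(0,1]$ there is $c>0$ such that $\max_{\cL\in\Pi}a_\cL(E_n)\ge cM_n$ whenever $M_n\ge\varepsilon\max_{k\le n}M_k$.}\vspace{0.1cm}

Otherwise there is a sequence of such $n$ with $\max_{\cL\in\Pi}a_\cL(E_n)=o(M_n)$, and necessarily $n\to\infty$. Pass to a subsequence along which the chain in \eqref{e22} is fixed and the ratios $t_i/t_1$ converge. Let $\cL$ be the last $\J_i$ for which the limit is positive. Then $\cL\in\sP\cup\{\top\}$, $a_\cL(E_n)\gtrsim M_n$ and $b_\cL(E_n)=o(M_n)$. In particular $\cL\preceq\J$.

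For fixed $k$, Lemma \ref{lem34} gives $b_\cL(E_{n-k})=o(M_n)$, while $M_{n-k}\le M_n/\varepsilon$. By \eqref{e21},
\[E_{n-k}\le CM_n\big(D_\cL+o(1)D\big),\]
with $C$ independent of $k$. Apply $\T^k$ and let $n\to\infty$. As $\T$ commutes with decreasing limits, Dini's theorem gives $1\le CM(\T^kD_\cL)$ for all $k$. Hence $\rho^+(\cL)=1$, and some $\cL'\in\Pi$ satisfies $\cL'\preceq\cL$. But then $a_{\cL'}(E_n)\gtrsim M_n$, a contradiction. The claim follows.

(a). Here $\Pi=\{\J\}$, and $a_\J(E_n)\le1\lesssim M_n$ by \eqref{e33}. The claim with $\varepsilon=1$ shows that $M_n$ is bounded. So the claim applies to every $n$ with a single $\varepsilon$, and $E_n\asymp D_\J$. Letting $k\to\infty$ in $\T(\sup_{n\ge k}E_n)\ge\sup_{n>k}E_n$ gives $\T A_\J\ge A_\J$.

(b). For $\cL\in\Pi$, part (a) shows that $\inf(E_n|A_\cL)$ is non-decreasing in $n$ and comparable with $a_\cL(E_n)$. Apply the claim at a time where $\max_{k\le n}M_k$ is attained. This gives $\max_{k\le n}M_k\lesssim\max_{\cL\in\Pi}a_\cL(E_n)\lesssim M_n$.
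\end{proof}

Let $\orho=\rho^+(\top)$ and $\urho=\rho^-(\top)$ on the primal side. On the dual side, $\rho^+(\top)=\urho^{1-q}$ and $\rho^-(\top)=\orho^{1-q}$.

\begin{lemma}\label{lem43}
If (\textbf A) holds, then $\alpha\le\orho=\urho\le\beta$. If (\textbf A) fails, then $\top$ is primitive on neither side, and $\alpha=\orho\ge\urho=\beta$.
\end{lemma}
\begin{proof}
Monotonicity of $\rho^+$ gives $\alpha\le\orho$ and $\urho\le\beta$. Condition (\textbf A) implies $\orho=\urho$ by Lemma \ref{lem22} (b). If $\top$ is primitive on one side, then Proposition \ref{prop42} (a) gives (\textbf A). If it is primitive on neither side, then $\alpha=\orho$ and $\beta=\urho$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm41}, first part]
Lemma \ref{lem43} and Theorem \ref{thm32} (a) settle the cases $\alpha<\beta$ and $\alpha>\beta$. Let $E_n=\T^nD$ on the primal side. Suppose $\J\in\sA$, $\J'\in\sB$ and $\J\not\subset\J'$. Then
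\begin{equation}\label{e41}
\alpha^n\lesssim a_\J(E_n)\lesssim b_{\J'}(E_n)\lesssim\beta^n.
\end{equation}
The outer inequalities come from Proposition \ref{prop42} (a) on the two sides and Lemma \ref{lem22} (b). The middle one follows by evaluating $E_n$ at a fixed element of $X_{\J'}\setminus X_\J$.

Now let $\alpha=\beta$ and assume (\textbf C). If (\textbf A) failed, Lemma \ref{lem43} and Proposition \ref{prop42} (b) on the two sides would give
\[M(E_n)\asymp\max_{\J\in\sA}a_\J(E_n),\qquad m(E_n)\asymp\min_{\J'\in\sB}b_{\J'}(E_n).\]
By (\textbf C) and \eqref{e41}, both are comparable with $\alpha^n$, so $\delta(E_n)\asymp1$, a contradiction. Thus (\textbf A) holds, and Theorem \ref{thm32} (a) applies.
\end{proof}

\subsection{Necessity of (\textbf C)}
In this subsection $\alpha=\beta$, an eigenform exists, and we work on the primal side. After scaling $\bm r$, we have $\alpha=\beta=1$. By Lemma \ref{lem43} and Theorem \ref{thm32}, we can fix a $\sG$-invariant $E\in\mathcal Q$ with $\T E=E$.

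The norm $E^{1/p}$ is a limit of norms of quotients of subspaces of $\ell^p$. It is therefore uniformly convex and uniformly smooth (see also \cite{KS}). So $E(f;g)=\frac1p\frac d{dt}E(f+tg)|_{t=0}$ exists and is linear in $g$, with $E(f;f)=E(f)$ and $|E(f;g)|\le E(f)^{1/q}E(g)^{1/p}$. For $u\in l(V_n)$ we have
\begin{equation}\label{e42}
E(f;u|_{V_0})=\sum_{w\in W_n}r_w^{-1}E(f_w;u\circ F_w),
\end{equation}
because $E(f+tu|_{V_0})\le\sum_wr_w^{-1}E(f_w+tu\circ F_w)$, with equality at $t=0$. Composition with a $1$-Lipschitz function does not increase a network form, so it does not increase $E$. Applying this to $\mathrm{id}-t\psi$ for $0\le t\le1$, we get
\begin{equation}\label{e43}
E(f;\psi\circ f)\ge0\quad\text{if $\psi$ is non-decreasing and $1$-Lipschitz.}
\end{equation}

For $\J\in\sA$, rescale the form $A_\J$ of Proposition \ref{prop42} so that $\sup(A_\J|E)=1$. For $\J'\in\sB$, the dual case of that proposition and \eqref{e32} give a non-degenerate form $B_{\J'}$ on $l(V_0/\J')$ with $\T_{V_0/\J'}B_{\J'}\le B_{\J'}$. Rescale it so that $\inf(B_{\J'}|E)=1$ on $l(V_0/\J')$. The sets
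\[S_\J=\{f\in l(V_0):A_\J(f)=E(f)\},\quad S'_{\J'}=\{g\in l(V_0/\J'):B_{\J'}(g)=E(g)\}\]
are $\sG$-invariant and contain non-constant functions.

\begin{lemma}\label{lem44}
(a). The sets $S_\J$ and $S'_{\J'}$ are invariant under all the maps $f\mapsto f_w$.

(b). Let $f\in S_\J$ and $V_0\subset Z\subset V_n$. Suppose that $V_0\cap F_w^{-1}Z$ is a union of classes of $\J$ for each $w\in W_n$. Then $f_w$ is constant whenever $w\in W_n$ and $F_wV_0\cap Z=\emptyset$.
\end{lemma}
\begin{proof}
(a). For $f\in S_\J$,
\begin{equation}\label{e44}
A_\J(f)\le\sum_{w\in W_n}r_w^{-1}A_\J(f_w)\le\sum_{w\in W_n}r_w^{-1}E(f_w)=E(f)=A_\J(f),
\end{equation}
so $f_w\in S_\J$. For $g\in S'_{\J'}$, let $u$ be a minimizing extension for $\T_{V_0/\J'}B_{\J'}(g)$. Then
\[E(g)=B_{\J'}(g)\ge\sum_ir_i^{-1}B_{\J'}(u\circ F_i)\ge\sum_ir_i^{-1}E(u\circ F_i)\ge E(g).\]
By strict convexity $u=Hg$ on $V_1$, and $g_i\in S'_{\J'}$ for each $i$. Now iterate.

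(b). Each $\T^kD_\J$ is a sum of forms on the classes of $\J$. Hence $A_\J(v1_U)\le A_\J(v)$ for every $v\in l(V_0)$ and every union $U$ of classes. Using $1_Z\cdot Hf$ as an extension of $f$, we see that the first inequality in \eqref{e44} remains true when the cells that miss $Z$ are omitted. So $E(f_w)=A_\J(f_w)=0$ for these cells.
\end{proof}

\begin{proposition}\label{prop45}
Let $\J'\in\sB$, and let $\sA'\subset\sA$ be a non-empty family of relations contained in $\J'$. Then there is $\cL\in\sP\cup\{0\}$ such that

(a). $S_\J\subset l(V_0/\cL)$ for every $\J\in\sA'$;

(b). $E(g;\varphi)=0$ for all $g\in S'_{\J'}$ and $\varphi\in l(V_0/\cL)$.
\end{proposition}
\begin{proof}
Put $S=\bigcup_{\J\in\sA'}S_\J$. Let $x\cL_0y$ mean that $f(x)=f(y)$ for all $f\in S$. This relation is $\sG$-invariant, differs from $1$, and satisfies (a). We first show that it satisfies (b).

Let $g\in S'_{\J'}$ and $\varphi\in l(V_0/\cL_0)$. Put
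\[Z_n=\{x\in V_n:Hg(x)\in g(V_0)\},\qquad W_n'=\{w\in W_n:F_wV_0\cap Z_n\ne\emptyset\},\]
and $\omega_n=\max_{w\in W_n}\Osc(g_w)$. Let $\psi_n$ have slope $1$ on the $\omega_n$-neighbourhood of the finite set $g(V_0)$, and slope $0$ elsewhere. For $w\in W_n'$ the function $\psi_n\circ g_w-g_w$ is constant. Since $\Osc(\psi_n)\le2\omega_n\#V_0$, it follows from \eqref{e42}, \eqref{e43} and Theorem \ref{thm32} (b) that
\begin{equation}\label{e45}
\sum_{w\in W_n'}r_w^{-1}E(g_w)\le\sum_{w\in W_n}r_w^{-1}E(g_w;\psi_n\circ g_w)=E(g;\psi_n\circ g)\longrightarrow0.
\end{equation}

Choose $f^1,\dots,f^k\in S$ that separate the classes of $\cL_0$. Then $\varphi=\Phi(f^1,\dots,f^k)$ for some Lipschitz function $\Phi$ on $\mathbb R^k$. Put $u=\Phi(Hf^1,\dots,Hf^k)$. As $E\asymp\Osc^p$, we have $E(u\circ F_w)\lesssim\sum_lE(f^l_w)$, so $\sum_{w\in W_n}r_w^{-1}E(u\circ F_w)$ is bounded in $n$.

By Lemma \ref{lem44} (a), every $g_w$ is constant on the classes of $\J'$, hence on those of each $\J\in\sA'$. So Lemma \ref{lem44} (b) applies to $Z_n$, and $u$ is constant on $F_wV_0$ for $w\in W_n\setminus W_n'$. By \eqref{e42} and H\"older's inequality,
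\[|E(g;\varphi)|\le\Big(\sum_{w\in W_n'}r_w^{-1}E(g_w)\Big)^{1/q}\Big(\sum_{w\in W_n}r_w^{-1}E(u\circ F_w)\Big)^{1/p}.\]
The right side tends to $0$ by \eqref{e45}. This proves (b) for $\cL_0$.

It remains to pass to a preserved relation. For $f\in S$ all the $f_i$ lie in $S$, so $f\in l(V_0/\T\cL_0)$. Thus $\T\cL_0\subset\cL_0$, and the relations $\T^n\cL_0$ decrease to a preserved $\sG$-invariant relation $\cL\subset\cL_0$. It satisfies (a). If (b) holds for a relation $\cL'$, then it holds for $\T\cL'$. Indeed, each $\varphi\in l(V_0/\T\cL')$ has an extension $u\in l(V_1)$ with all $u\circ F_i\in l(V_0/\cL')$, and we can apply \eqref{e42} and Lemma \ref{lem44} (a). So $\cL$ satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm41}, second part]
We verify the two halves of (\textbf C).

Suppose that some $\J\in\sA$ is contained in every member of $\sB$. The relation $\cL$ constructed in Proposition \ref{prop45} depends only on $\sA'$. So, with $\sA'=\{\J\}$, a single $\cL$ satisfies (b) for all $\J'\in\sB$. For a non-constant $f\in S_\J$, all the $f_w$ lie in $l(V_0/\cL)$. Hence $\T_{V_0/\cL}^n(E|_{l(V_0/\cL)})(f)\le E(f)$ for all $n$. Thus either $\cL=0$ or $\urho_{V_0/\cL}\le1=\beta$. In both cases $\cL\subset\J'$ for some $\J'\in\sB$. A non-constant $g\in S'_{\J'}$ then belongs to $l(V_0/\cL)$, so $E(g)=E(g;g)=0$. This is a contradiction.

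Suppose next that some $\J'\in\sB$ contains every member of $\sA$. Take $\cL$ for $\sA'=\sA$. By (b),
\[|E(g;\varphi)|\lesssim E(g)^{1/q}D_\cL(\varphi)^{1/p},\qquad g\in S'_{\J'},\ \varphi\in l(V_0).\]
Fix a non-constant $g\in S'_{\J'}$, and use \eqref{e42} with an extension of $g$ that realizes $\T^nD_\cL(g)$. H\"older's inequality gives $E(g)\lesssim E(g)^{1/q}\,\T^nD_\cL(g)^{1/p}$ for all $n$. Hence $\cL\ne0$ and $\orho_\cL\ge1=\alpha$, so $\cL$ contains some $\J\in\sA$. By (a), $S_\J\subset l(V_0/\J)$. Then $E=A_\J=0$ on $S_\J$, which is again a contradiction.
\end{proof}

\section{The rate of degeneration}\label{sec5}
In this section we assume that there is no eigenform, so $\alpha\ge\beta$. When $\alpha=\beta$, every $\J\in\sP$ satisfies $\urho_\J\le\orho_\J\le\urho_{V_0/\J}\le\orho_{V_0/\J}$. We call $\J$ \emph{neutral} if these four numbers are equal. Let $h$ be the largest number of elements in a chain of neutral relations. Clearly $h\le\#V_0-2$.

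\begin{theorem}\label{thm51}
Assume that $\T$ has no eigenform. Let $E\in\mathcal M$, and let $R_n$ be the $p$-resistance of $\T^nE$. The following hold for $n\ge1$, with constants independent of $n$.

(a). If $\alpha=\beta$, then $h\ge1$ and
\begin{gather}
n^{-h\max\{1,p-1\}}\lesssim\delta(\T^nE)\lesssim n^{-\min\{1,p-1\}},\label{e51}\\
n^{-h}\lesssim\alpha^nR_n(x,y)\lesssim n^{h(p-1)},\qquad x\ne y\in V_0.\label{e52}
\end{gather}
If moreover $h=1$, then either $\delta(\T^nE)\asymp n^{-1}$ or $\delta(\T^nE)\asymp n^{-(p-1)}$.

(b). If $\alpha>\beta$, then $n^{-p(\#V_0-2)}(\beta/\alpha)^n\lesssim\delta(\T^nE)\lesssim(\beta/\alpha)^n$.
\end{theorem}

\begin{corollary}
For any $E\in\mathcal M$, the map $\T$ has an eigenform if and only if $\sup_nn^{\min\{1,p-1\}}\delta(\T^nE)=\infty$.
\end{corollary}

\noindent\textbf{Remark.} By Proposition \ref{prop62}, none of the exponents in \eqref{e51} and \eqref{e52} can be improved in general. The role of $h$ resembles that of chains of basic classes in Rothblum's index theorem for non-negative matrices \cite{R}.\vspace{0.2cm}

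On the side under consideration we write $E_n=\T^nD$, $M_n=M(E_n)$, $m_n=m(E_n)$ and $\sU=\sU(\top)$. By Lemma \ref{lem22} (b), the set $\sU$ is the same on both sides. Monotonicity of $\T^n$ gives
\begin{equation}\label{e53}
m_kE_n\le E_{n+k}\le M_kE_n.
\end{equation}

\subsection{Degeneration cannot be slow}
\begin{proposition}\label{prop53}
Let $\alpha=\beta=1$. On either side, if $M_n$ is unbounded, then $M_n\gtrsim nm_n$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem43}, $\rho^\pm(\top)=1$ on both sides. So $m_n\le1$, and Proposition \ref{prop42} (b) on the opposite side gives
\begin{equation}\label{e54}
m_l\gtrsim m_n,\qquad l\le n.
\end{equation}
By Proposition \ref{prop42} there is a primitive $\J\in\sP$ with $\rho^+(\J)=1$ such that $\tau_n=\inf(E_n|A_\J)$ increases to $\infty$. We have $E_n^\J\ge\tau_nA_\J$ and $A_\J\asymp D_\J$. So the lower bound in \eqref{e23} yields constants $c,C>0$ with
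\[E_n\ge(\tau_n-Cm_n)A_\J+cm_nD.\]
The first coefficient is positive for all $n\ge n_0$, say. Fix $k\ge1$ with $c\tau_k\ge C+1$. Superadditivity of $\T^k$ gives
\[E_{n+k}\ge(\tau_n-Cm_n)A_\J+cm_nE_k\ge(\tau_n+m_n)A_\J,\qquad n\ge n_0.\]
Thus $\tau_{n+k}\ge\tau_n+m_n$. Summing along an arithmetic progression and using \eqref{e54}, we obtain $M_n\gtrsim\tau_n\gtrsim nm_n$.
\end{proof}

\subsection{Nearly degenerate forms along the orbit}
\begin{lemma}\label{lem54}
There is $C>0$ such that $(\T E)^\J\le(1+C\delta_\J(E))\,\T(E^\J)$ for all $\J\in\sP$ and all positive network forms $E$.
\end{lemma}
\begin{proof}
Let $(f;f_1,\dots,f_N)$ be a minimizing tuple for $\T(E^\J)(f)$. Project it onto a fixed complement, in the space of admissible tuples, of the subspace where all $f_i\in X_\J$. We get an admissible tuple $(f';f'_1,\dots,f'_N)$ with $f_i'-f_i\in X_\J$ and $\sum D(f_i')\lesssim\sum D_\J(f_i)$. Since $\J$ is preserved, $f'-f\in X_\J$. By the upper bound in \eqref{e23},
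\[(\T E)^\J(f)\le\sum_i\kappa_iE(f_i')\le\sum_i\kappa_iE^\J(f_i)+Cb_\J(E)\sum_i\kappa_iD_\J(f_i).\]
Now use $a_\J(E)D_\J\le E^\J$.
\end{proof}

\begin{lemma}\label{lem55}
Assume $\rho^+(\top)=1$, and let $\J\in\sU$. If $0\le l\le n$ and $\delta_\J(E_i)\le1/n$ for all $l\le i<n$, then $a_\J(E_n)\lesssim a_\J(E_l)$.
\end{lemma}
\begin{proof}
We may assume $l<n$. Lemma \ref{lem54} gives $E_n^\J\le(1+C/n)^n\,\T^{n-l}(E_l^\J)$. So it is enough to prove that
\begin{equation}\label{e55}
a_\J\big(\T^k(E_l^\J)\big)\lesssim a_\J(E_l)\quad\text{for all $k\ge1$ and all $l$ with }\delta_\J(E_l)\le1.
\end{equation}
Suppose that the ratio of the two sides tends to $\infty$ along a sequence of pairs $(k,l)$. Write $a=a_\J(E_l)$. Pass to a subsequence along which the chain \eqref{e22} of $E_l$ is fixed and the ratios $t_i/a$ converge in $[0,\infty]$. Let $\cL$ be the last $\J_i$ with $t_i/a\to\infty$, or $\cL=\bot$ if there is none. Then $\cL$ is preserved, and $\cL\preceq\J$ because $b_\J(E_l)\le a$. Put
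\[G_t=D_\J+tD_\cL,\qquad\mu_k=\sup_{t\ge0}a_\J(\T^kG_t).\]
Along the subsequence $E_l\lesssim t_1D_\cL+aD$, and hence $E_l^\J\lesssim aG_{t_1/a}$. We therefore reach a contradiction once we show that $\mu_k\le2$ for every $k$.

For fixed $t$ we have $\frac a2G_t\le E_l$ far enough along the subsequence. By \eqref{e53}, $\frac a2\T^kG_t\le M_kE_l$ for every $k$, and so $\mu_k\le2M_k$. Next let $0<\mu<\mu_k$ and $t\ge0$. For large $t'$ we have $\T^kG_{t'}\ge\mu D_\J$, and also $\T^kG_{t'}\ge t'\T^kD_\cL\ge\mu tD_\cL$. Thus $\T^kG_{t'}\ge\frac\mu2G_t$, which implies $\mu_{k+k'}\ge\frac12\mu_k\mu_{k'}$. Consequently $(\mu_k/2)^i\le M_{ik}$ for all $i$. Since $\rho^+(\top)=1$, we get $\mu_k\le2$.
\end{proof}

\begin{proposition}\label{prop56}
Let $h_0$ be the largest number of elements in a chain of $\sU$.

(a). On either side, $M_n\lesssim n^{h_0}\rho^+(\top)^n$.

(b). If $\alpha=\beta$, every member of $\sU$ is neutral, so $h_0\le h$.
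\end{proposition}
\begin{proof}
(a). Scale $\bm r$ so that $\rho^+(\top)=1$. For $\J\in\sU$, let $a_\J^+(n)$ be the maximum of $a_\cL(E_l)$ over $l\le n$ and $\cL\in\sU\cup\{\top\}$ with $\cL\succ\J$. Then
\begin{equation}\label{e56}
a_\J(E_n)\wedge b_\J(E_n)\lesssim a_\J^+(n).
\end{equation}
To see this, take the least $i$ in \eqref{e22} with $\J\preceq\J_i$. If $\J=\J_i$, then $b_\J(E_n)\asymp a_{\J_{i+1}}(E_n)$. Otherwise, evaluation at an element of $X_{\J_{i-1}}\setminus X_\J$ gives $a_\J(E_n)\lesssim t_i\asymp a_{\J_i}(E_n)$.

Given $n$, take the least $l$ to which Lemma \ref{lem55} applies. If $l=0$, then $a_\J(E_n)\lesssim1\le a_\J^+(n)$. If $l>0$, then $a_\J(E_n)\lesssim a_\J(E_{l-1})<nb_\J(E_{l-1})$. By \eqref{e56}, in both cases $a_\J(E_n)\lesssim na_\J^+(n)$. Since $a_\top(E_n)=m_n\le1$, induction downward from $\top$ gives $a_\J(E_n)\lesssim n^{h_0}$ for all $\J\in\sU$. Finally, $M_n\asymp a_{\J_1}(E_n)$.

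(b). Scale so that $\alpha=\beta=1$, and fix $\J\in\sU$ and $k\ge1$. Since $E_{n+1}\asymp E_n$, we can choose $n$ for which $\delta_\J(E_n),\dots,\delta_\J(E_{n+k})$ are as small as we like. Then \eqref{e53} and Lemma \ref{lem54} give $m_kE_n^\J\le E_{n+k}^\J\le2\T^k(E_n^\J)$. By \eqref{e33}, $\rho^-(\J)^k\ge m_k/2$. Letting $k\to\infty$, we get $1\le\rho^-(\J)\le\rho^+(\J)\le1$ on both sides.
\end{proof}

\subsection{Proof of Theorem \ref{thm51}}
All members of $\mathcal M$ are comparable, so we may take $E=D$. Here $E_n,M_n,m_n$ refer to the primal side, and $\delta(E_n)\asymp m_n/M_n$. As (\textbf A) fails, $\sU\ne\emptyset$ by Lemma \ref{lem34}. Thus $1\le h_0\le\#V_0-2$. Lemma \ref{lem43}, \eqref{e33} and Proposition \ref{prop56} (a) on the two sides give
\begin{equation}\label{e57}
\alpha^n\le M_n\lesssim n^{h_0}\alpha^n,\qquad n^{-h_0(p-1)}\beta^n\lesssim m_n\le\beta^n.
\end{equation}
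This proves (b). Together with Proposition \ref{prop56} (b), it also proves \eqref{e52}, and we see that $h\ge1$.

Now let $\alpha=\beta=1$. At least one of the sequences $M_n$ and $1/m_n$ is unbounded. Proposition \ref{prop53} on the two sides shows that
\begin{equation}\label{e58}
\sup_nM_n=\infty\Rightarrow\delta(E_n)\lesssim n^{-1},\qquad\inf_nm_n=0\Rightarrow\delta(E_n)\lesssim n^{-(p-1)}.
\end{equation}
This gives the upper bound in \eqref{e51}.

For the lower bound put $\varepsilon_n=cn^{-\max\{1,p-1\}}$. By Lemma \ref{lem22} (b), we can fix $c\in(0,1)$ so that $\delta_\J(E_i)\le\varepsilon_n$ forces $\delta_\J(\T^iD)\le1/n$ on both sides. Given $\J\in\sU$ and $n$, take the least $l\le n$ such that $\delta_\J(E_i)\le\varepsilon_n$ for $l\le i<n$. Then $\delta_\J(E_l)\gtrsim\varepsilon_n$, since either $l=0$ or $\delta_\J(E_{l-1})>\varepsilon_n$. Lemma \ref{lem55} on the two sides gives $a_\J(E_n)\lesssim a_\J(E_l)$ and $b_\J(E_n)\gtrsim b_\J(E_l)$. Hence $\delta_\J(E_n)\gtrsim\varepsilon_n$, and by \eqref{e22},
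\[\delta(E_n)\asymp\frac{t_k}{t_1}\asymp\prod_{i=1}^{k-1}\delta_{\J_i}(E_n)\gtrsim\varepsilon_n^h.\]

Finally let $h=1$. If both hypotheses in \eqref{e58} hold, then $\delta(E_n)\asymp n^{-\max\{1,p-1\}}$ by \eqref{e51}. If only the first holds, then $m_n\asymp1$, and $\delta(E_n)\asymp n^{-1}$ by \eqref{e57}. If only the second holds, then $M_n\asymp1$, and $\delta(E_n)\asymp n^{-(p-1)}$ by \eqref{e57}.\qed

\section{Examples}\label{sec6}
In this section $\sG$ is trivial.

\subsection{The Sierpinski gasket with arbitrary weights}
Order the weights so that $r_1\ge r_2\ge r_3$. The set $\sP$ consists of three relations $\J_i$, where $\J_i$ joins the two vertices other than the $i$-th. The computation in \cite[Section 8.1]{CGQ} gives $\orho_{\J_i}=(r_j^{q-1}+r_k^{q-1})^{1-p}$ for $\{i,j,k\}=\{1,2,3\}$, and
\[\alpha=\orho_{\J_1},\qquad\beta=\urho_{V_0/\J_1}=\big(r_1^{q-1}+(r_2^{-1}+r_3^{-1})^{1-q}\big)^{1-p}.\]
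The case $\alpha=\beta$ is left open there. In this case $r_1>r_2$, because $(r_2^{-1}+r_3^{-1})^{1-q}<r_3^{q-1}$. So $\sA=\{\J_1\}\subset\sB$, and (\textbf C) fails.

\begin{corollary}
The Sierpinski gasket with weights $r_1\ge r_2\ge r_3$ has an eigenform if and only if $r_2^{q-1}+r_3^{q-1}>r_1^{q-1}+(r_2^{-1}+r_3^{-1})^{1-q}$.
\end{corollary}

\subsection{Sets of Vicsek type}
\begin{proposition}\label{prop62}
For every $1<p<\infty$ and $k\ge1$ there are two examples with $\alpha=\beta$ and $h=k$ such that, respectively,

(a). $\delta(\T^nE)\asymp\alpha^n\min_{x\ne y}R_n(x,y)\asymp n^{-k}$;

(b). $\delta(\T^nE)^{-1}\asymp\alpha^n\max_{x\ne y}R_n(x,y)\asymp n^{k(p-1)}$.

\noindent For $p=2$ there is also an example with $\alpha=\beta$ and $\delta(\T^nE)\asymp(n\log n)^{-1}$, $n\ge2$.
\end{proposition}
\begin{proof}
Let $e_0,\dots,e_{k+1}$ be the standard basis of $\mathbb R^{k+2}$, and put $v_i=(1,\dots,1)-2e_i$ for $0\le i\le k$. These are linearly independent corners of $Q=[-1,1]^{k+2}$. Start with the maps
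\[F_z(x)=\frac{x+2z}9,\qquad z\in\{tv_i:\ t\in\mathbb Z,\ |t|\le4,\ 0\le i\le k\},\]
all of weight $1$. For each $i<k$ we may make one of the following modifications.

\emph{Bypass at $i$.} Add the four maps $F_z$ with $z=\pm(2v_i+v_{i+1})$ and $z=\pm(3v_i+v_{i+1})$, with weight $1$.

\emph{Twist at $i$.} Precompose $F_{\pm2v_i}$ with the exchange of the coordinates $i$ and $i+1$, and give $F_{\pm v_i}$ the weight $2^{p-1}$.

All coordinates of each index $z$ have the same parity, so the cubes $F_zQ$ meet at most at corners. The only corners of $Q$ in $K$ are the points $\pm v_i$. Hence two distinct cells $F_zK$ and $F_{z'}K$ meet exactly when $z-z'=\pm v_i$ for some $i$. So $K$ is connected and p.c.f., with $V_0=\{\pm v_0,\dots,\pm v_k\}$.

Consider the star with two legs of length $\ell_i$ for each $i$, that is,
\[E_\ell(f)=\min_{y\in\mathbb R}\sum_{i=0}^k\ell_i^{1-p}\big(|f(v_i)-y|^p+|f(-v_i)-y|^p\big).\]
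Lengths add in series, and their $(1-p)$-th powers add in parallel. So $\T E_\ell=E_{\ell'}$, where
\begin{equation}\label{e61}
\ell_i'=\begin{cases}
9\ell_i&\text{if $i$ is not modified},\\
7\ell_i+\big((2\ell_i)^{1-p}+(2\ell_i+4\ell_{i+1})^{1-p}\big)^{1-q}&\text{for a bypass at $i$},\\
9\ell_i+2\ell_{i+1}&\text{for a twist at $i$}.
\end{cases}
\end{equation}
Start from $\ell_i(0)=1$, and put $c_i(n)=(9^{-n}\ell_i(n))^{1-p}$. Then $c_k(n)=1$ and $\delta(\T^nE)\asymp\min_ic_i(n)/\max_ic_i(n)$. For a bypass at $i$, \eqref{e61} gives
\begin{equation}\label{e62}
c_i(n+1)-c_i(n)\asymp c_i(n)\wedge c_{i+1}(n).
\end{equation}
If $c_{i+1}(n)\asymp n^a$ with $a\ge0$, this implies $c_i(n)\asymp n^{a+1}$. The upper bound follows by summation. For the lower bound, the inequality $c_i(n)\ge\varepsilon n^{a+1}$ passes from $n$ to $n+1$ when $n$ is large and $\varepsilon$ is small.

With bypasses at all $i<k$ we thus get $c_i(n)\asymp n^{k-i}$. With twists at all $i<k$, \eqref{e61} gives $\ell_i(n)\asymp n^{k-i}9^n$. For $p=k=2$, with a bypass at $0$ and a twist at $1$, we get $c_1(n)\asymp1/n$, and then $c_0(n)\asymp\log n$ by \eqref{e62}. In all three cases (\textbf A) fails, and $\alpha=\beta=9^{1-p}$ by Lemma \ref{lem43}. The stated rates follow.

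In the first two cases $h\ge k$ by \eqref{e52}. It remains to show $h\le k$. Let $\J\in\sP$. The cell containing $v_i$ is attached to the other cells only at $F_{4v_i}(-v_i)$, and similarly for $-v_i$. So each class of $\J$ with more than one point is a union of pairs $\{\pm v_i\}$. Suppose there are two such classes, containing $v_i$ and $v_j$. A chain from $v_i$ to $-v_i$ passes through $F_0v_i$, so $v_i\J^{(1)}F_0v_i$, and likewise for $j$. Considering the central cell, we see that $\T_{V_0/\J}$ preserves the inequality $B(f)\ge|f(v_i)-f(v_j)|^p$. Thus $\orho_{V_0/\J}\ge1>\alpha$, and $\J$ is not neutral. A neutral relation therefore has exactly one class with more than one point, and this class consists of at most $k$ pairs. Hence $h\le k$.
\end{proof}

\noindent\textbf{Remark 1.} The case $k=1$ shows that $\sP$, $\alpha$ and $\beta$ alone do not decide existence. Compare the unmodified set with the set that has a bypass. In both, $\sP=\{\J_0,\J_1,\J_{01}\}$, where $\J_i$ joins only $\pm v_i$, and $\J_{01}$ has the classes $\{\pm v_0\}$ and $\{\pm v_1\}$. In both, $\orho_\J=9^{1-p}$ for all $\J\in\sP$, $\urho_{V_0/\J_0}=9^{1-p}$ and $\urho_{V_0/\J_{01}}\ge1$. By \eqref{e61} with $\ell_1=0$, the bypass raises $\urho_{V_0/\J_1}$ from $9^{1-p}$ to $(7+2^{2-q})^{1-p}$. Without it, $\sA=\sB=\{\J_0,\J_1\}$ and (\textbf C) holds. With it, $\sB=\{\J_0\}$ and (\textbf C) fails.\vspace{0.2cm}

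\noindent\textbf{Remark 2.} The example with a logarithm was suggested by the iterated logarithms that Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP} found for gradient flows on semistable quiver representations.

\end{document}
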